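\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\U{{\bf U}}
\def\diag{{\rm diag}}
\def\eps{\epsilon}

\title{Linear stability of all elliptic relative equilibria of\\ the planar charged three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou and Long reduced the linear stability of the elliptic triangle solutions of the charged three-body problem to that of Lagrange's solutions. We remove their hypotheses on the shape and on the charges. The collinear solutions lead to a linear system with a parameter $\mu$ which takes all real values, and we determine its linear stability for every $\mu\in\R$ and every eccentricity $e\in[0,1)$. For $e>0$ the stable set has exactly six connected components. Four of them lie in the range $\mu<0$, which has no Newtonian counterpart. The result also decides the stability of the collinear elliptic relative equilibria of any number of charged bodies.
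\end{abstract}

\section{Main results}

Let $n$ particles with masses $m_i>0$ and charges $e_i\in\R$ move in the plane $\R^2=\C$ under their gravitational and electrostatic forces. The positions satisfy
\begin{equation}\label{nbody}
\ddot q_i=\sum_{j\ne i}m_j\delta_{ij}\frac{q_j-q_i}{|q_j-q_i|^3},\qquad
\delta_{ij}=1-\frac{e_ie_j}{m_im_j}.
\end{equation}
An {\it elliptic relative equilibrium} is a solution $q_i=\sigma_iz(t)$, where the $\sigma_i\in\C$ are distinct and $z$ is an orbit of $\ddot z=-\lambda z/|z|^3$, $\lambda>0$, with eccentricity $e\in[0,1)$. Let $\theta$ be the true anomaly and put $\rho=1+e\cos\theta$. Removing the center of mass and the Keplerian variations from the linearized system leaves its {\it essential part} (Meyer and Schmidt \cite{MS}). The solution is {\it linearly stable} if the monodromy matrix of this part is diagonalizable with spectrum in the unit circle $\U$. All perturbations in this paper are planar.

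Zhou and Long \cite[Theorem 1.1]{ZL1} considered three non-collinear bodies with all $\delta_{ij}>0$. They proved that the essential part is that of the Newtonian Lagrange solution with the same $e$ and with mass parameter
\begin{equation}\label{beta}
\beta=\frac{36(m_2m_3\sin^2\theta_1+m_3m_1\sin^2\theta_2+m_1m_2\sin^2\theta_3)}{(m_1+m_2+m_3)^2},
\end{equation}
where the $\theta_i$ are the angles of the triangle. The stability diagram of the Lagrange solution was computed by Mart\'{\i}nez, Sam\`a and Sim\'o \cite{MSS}, studied analytically by Hu, Long and Sun \cite{HLS}, and recently completed by Hu and Wu \cite{HW1}. The collinear solutions are not covered by these works. For $e=0$ their stability was studied by Alfaro and P\'erez-Chavela \cite{AP}.

For a collinear configuration we take $\sigma_i\in\R$ and define
\[
(Lu)_i=\sum_{j\ne i}\frac{m_j\delta_{ij}}{r_{ij}^3}(u_i-u_j),\qquad r_{ij}=|\sigma_i-\sigma_j|,\quad u\in\R^n .
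\]
This operator is symmetric for the inner product $\sum m_iu_iv_i$. It annihilates constants, and $L\sigma=\lambda\sigma$. Denote its other eigenvalues by $\lambda\mu_1,\dots,\lambda\mu_{n-2}$. For $n=3$ the only one is given by
$\mu=\lambda^{-1}\sum_{i<j}(m_i+m_j)\delta_{ij}r_{ij}^{-3}-1$.
Our first result is an elementary reduction.

\begin{theorem}\label{T1}
Consider an elliptic relative equilibrium of \eqref{nbody}, with arbitrary charges.

(i) If $n=3$ and it is not collinear, then all $\delta_{ij}>0$, so the theorem of \cite{ZL1} applies.

(ii) If it is collinear, its essential part is the direct sum over $\mu=\mu_1,\dots,\mu_{n-2}$ of the systems
\begin{equation}\label{E}
x''-2y'=\frac{ax}{\rho},\qquad y''+2x'=\frac{by}{\rho},\qquad a=1+2\mu,\quad b=1-\mu,\quad {}'=\frac{d}{d\theta}.
\end{equation}

(iii) For $n=3$, any masses and any collinear shape, every $\mu\in\R$ is realized by suitable charges.
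\end{theorem}

Newtonian collinear configurations have $\mu>1$ and are unstable; see \cite{ZL2,ZL3}. For $0<\mu<1$ the system \eqref{E} is that of Robe's problem, which Zhou and Zhang \cite{ZZ} studied by index theory. It also occurs in the photogravitational restricted problem, where stability charts have been computed \cite{ZT}. We know of no global result for $\mu<0$.

Let $M=M(\mu,e)$ be the monodromy matrix of \eqref{E}. The stability boundaries are of two kinds. First, the values of $\mu$ for which \eqref{E} has a $2\pi$-antiperiodic solution form sequences
\[
\cdots\le\alpha_{-2}(e)\le\alpha_{-1}(e)<0<\alpha_1(e)\le\alpha_2(e)\le\cdots ,
\]
counted with multiplicity and continuous in $e$. Second, for $0<e<1$ the quartic polynomial
\begin{equation}\label{Delta}
\Delta=\Gamma^2-16ab(1-e^2),\qquad \Gamma=9\mu^2-\mu-4+2e^2,
\end{equation}
has four simple roots $-\frac12\le k_1(e)<k_2(e)<0<k_3(e)<k_4(e)<1$. Our main result is the following.

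\begin{theorem}\label{T2}
Each of the equations $\alpha_{-4}(e)=-\frac12$, $\ \alpha_{-2}(e)=k_2(e)$, $\ \alpha_1(e)=k_4(e)$ has exactly one solution in $(0,1)$. Call these $e_{\rm I}$, $e_{\rm III}$, $e_{\rm V}$. For $\mu\in\R$ and $0<e<1$, the system \eqref{E} is linearly stable if and only if $(\mu,e)$ lies in one of the regions
\[
\begin{array}{lcl}
{\rm I}:&-\frac12<\mu<\alpha_{-4}(e),& e<e_{\rm I};\\[2pt]
{\rm II}:&\max\{-\frac12,\alpha_{-3}(e)\}<\mu<k_1(e),\quad& e<\sqrt{5/8};\\[2pt]
{\rm III}:&k_2(e)<\mu<\alpha_{-2}(e),& e<e_{\rm III};\\[2pt]
{\rm IV}:&\alpha_{-1}(e)<\mu<0,& e<1;\\[2pt]
{\rm V}:&k_4(e)<\mu<\alpha_1(e),& e<e_{\rm V};\\[2pt]
{\rm VI}:&\alpha_2(e)<\mu<1,& e<1.
\end{array}
\]
Each interval is non-empty for every $e$ in the stated range, and the six regions are the connected components of the stable set. As $e\to1$, $\alpha_{-2}(e)\to0$ and $\alpha_1(e)\to1$. For $e=0$ the system is linearly stable if and only if $\mu\in(-\frac12,0)\cup(\frac89,1)$.
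\end{theorem}

Let $\beta_s(e)<\beta_m(e)$ be the two values of $\beta$ at which the Lagrange solution has the multiplier $-1$, and let $b_-(e)=5+e^2-2\sqrt{2(1-e^2)(2+e^2)}$. By \cite[Theorems 1.2 and 1.3]{HW1}, $\beta_m=b_-$ at a unique $e_c\in(0,1)$, and the Lagrange solution is linearly stable exactly under condition (a) below. This result is used only in the following corollary.

\begin{corollary}
An elliptic relative equilibrium of the planar charged three-body problem with $0<e<1$ is linearly stable if and only if one of the following holds.

(a) It is a triangle, and either $0<\beta<\beta_s(e)$, or $e<e_c$ and $\beta_m(e)<\beta<b_-(e)$.

(b) It is collinear, and $(\mu,e)$ lies in one of the regions {\rm I--VI}.

\noindent A collinear one of $n$ bodies is linearly stable if and only if every $(\mu_j,e)$ lies in one of these regions.
\end{corollary}

In contrast with the Newtonian case, three arbitrary masses have, for each $e<1$, linearly stable collinear motions with suitable charges and all three forces attractive (see the Appendix).

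Several tools in the proof come from earlier work.
\begin{itemize}
\item The splitting of \eqref{E} into two planar systems goes back to Tschauner \cite{Ts} for the triangular points. Wang and Zhou \cite{WZ} gave it for general $a,b$. They found $\Delta$, up to the factor $(1+3\mu)^2$, and its relation to the discriminant of $M$. Their Riccati solutions need $e<|1+3\mu|$, and their boundary theorem is local and conditional. Section 3 recasts the splitting in a form without singularities.
\item Lemma \ref{L-1} uses the factorization of $M$ in complex time due to Hu and Wu \cite{HW2}.
\item The evenness of the periodic nullity comes from \cite{ZL2}, and the monotonicity behind Lemma \ref{Lreal} is that of \cite{HLS}. Half-integer Fourier expansions are used for such systems in \cite{HWZ}.
\end{itemize}
What is new is the global classification, including the range $\mu<0$ and the uniqueness of the thresholds. The latter rests on the first order recurrence of Lemma \ref{Lrec}.

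Section 2 contains the reduction and Section 3 the splitting. In Section 4 we find the stable set for fixed $e$, up to the position of three traces. These are determined in Section 5, which completes the proof of Theorem \ref{T2}. The Appendix treats the range of $\mu$.

\section{Central configurations and the essential part}

\begin{proof}[Proof of Theorem \ref{T1} (i) and (ii)]
Let $\bar m=\sum m_i$. Substituting $q_i=\sigma_iz$ in \eqref{nbody} gives $\sum m_i\sigma_i=0$ and
\[
\sum_{j\ne i}m_j\Big(\frac{\delta_{ij}}{r_{ij}^3}-\frac{\lambda}{\bar m}\Big)(\sigma_j-\sigma_i)=0 .
\]
In a non-degenerate triangle the two vectors $\sigma_j-\sigma_i$ are independent. Hence $\delta_{ij}=\lambda r_{ij}^3/\bar m>0$, in agreement with \cite{PSSY}. This is (i).

In the collinear case the linearized system is
$\ddot\xi_i=|z|^{-3}(3\hat z\hat z^T-I)(L\xi)_i$, where $\hat z=z/|z|$.
Expand $\xi$ in eigenvectors of $L$. The constants and $\sigma$ give the center of mass and the Keplerian part. For an eigenvalue $\lambda\mu$, write the corresponding component as $\xi=zw$ with $w=x+iy$. Kepler's laws give
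\[
\ddot\xi=\lambda|z|^{-3}z\,\big(\rho(w''+2iw')-w\big).
\]
Thus $\rho(w''+2iw')=w+\mu(2x-iy)$, which is \eqref{E}.
\end{proof}

For $e=0$, the system has a solution proportional to $e^{i\nu\theta}$ exactly when
\begin{equation}\label{circ}
\nu^4-(2-\mu)\nu^2+ab=0,
\end{equation}
and this solution is unique up to a factor. So it is linearly stable exactly when \eqref{circ} has four distinct real roots. As a quadratic in $\nu^2$, \eqref{circ} has discriminant $\mu(9\mu-8)$. The assertion of Theorem \ref{T2} for $e=0$ follows. Taking $\nu=\frac12,\frac32$, we also find at $e=0$
\begin{equation}\label{alpha0}
\alpha_{-4}=\alpha_{-3}=\tfrac{13-3\sqrt{41}}{16}>-\tfrac12,\qquad
\alpha_{-2}=\alpha_{-1}=\tfrac{5-\sqrt{97}}{16},\qquad
\alpha_1=\alpha_2=\tfrac{5+\sqrt{97}}{16}<1 .
\end{equation}

\section{The splitting of the monodromy matrix}

In this section $0<e<1$. Write \eqref{E} as $Z'=AZ$ with $Z=(x,y,x',y')^T$. Since $M$ is symplectic,
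\[
\det(M-\omega I)=\omega^2F(\mu,\omega+\omega^{-1}),
\]
where $F(\mu,t)$ is monic and quadratic in $t$, and entire in $\mu$.

\begin{proposition}\label{Psplit}
There is a matrix $S\ne0$ commuting with $M$ such that ${\rm tr}\,S=0$, $S^2=\Delta I$ and
\[
M+M^{-1}=\tau I+\kappa S,
\]
where $\tau=\frac12{\rm tr}\,M$ and $\kappa$ is real analytic. Hence
\begin{equation}\label{F}
F(\mu,t)=(t-\tau)^2-\kappa^2\Delta=(t-t_+)(t-t_-),\qquad t_\pm=\tau\pm\kappa\sqrt\Delta .
\end{equation}
\end{proposition}

\begin{proof}
For a skew matrix $\Pi$, the equation $\Pi'=A\Pi+\Pi A^T$ reads
\begin{align*}
\Pi_{12}'&=\Pi_{14}-\Pi_{23},&\Pi_{14}'&=\Pi_{34}-2\Pi_{13}+b\Pi_{12}/\rho,\\
\Pi_{13}'&=2\Pi_{14},&\Pi_{23}'&=-\Pi_{34}+2\Pi_{24}-a\Pi_{12}/\rho,\\
\Pi_{24}'&=-2\Pi_{23},&\Pi_{34}'&=(a\Pi_{14}-b\Pi_{23})/\rho .
\end{align*}
A constant solution $\Pi^0$ has $\Pi^0_{13}=\Pi^0_{24}=1$, $\Pi^0_{34}=2$ and the other entries above the diagonal zero. Using $\rho''=1-\rho$ and $\rho'^2=e^2-(1-\rho)^2$, one checks that a second solution is
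\begin{equation}\label{Pi}
\begin{aligned}
\Pi_{12}&=\tfrac12\rho(\rho+3\mu),&\Pi_{13}&=\rho(\rho-b)-\tfrac18\Gamma,&\Pi_{14}&=\tfrac12\rho'(2\rho-b),\\
\Pi_{23}&=-\tfrac12a\rho',&\Pi_{24}&=a\rho+\tfrac18\Gamma,&\Pi_{34}&=a\rho+\tfrac14\Gamma+\tfrac12a(1-3\mu).
\end{aligned}
\end{equation}
The Pfaffian ${\rm Pf}\,\Pi=\Pi_{12}\Pi_{34}-\Pi_{13}\Pi_{24}+\Pi_{14}\Pi_{23}$ is constant because ${\rm tr}\,A=0$. It is a polynomial in $\rho$, and its value at $\rho=0$ is $\Delta/64$. Since $2\Pi_{12}=\Pi_{13}+\Pi_{24}$, we get ${\rm Pf}(8\Pi-r\Pi^0)=\Delta-r^2$.

For any skew $B$, the matrix $B(\Pi^0)^{-1}$ is annihilated by the quadratic ${\rm Pf}(B-r\Pi^0)$, whose square is its characteristic polynomial. Therefore $S=8\Pi(0)(\Pi^0)^{-1}\ne0$ has trace zero and $S^2=\Delta I$. It commutes with $M$ because both solutions are periodic.

The matrix $T=M+M^{-1}-\tau I$ has trace zero, and $T\Pi^0$ is skew. So $T^2$ and $(S+T)^2$ are scalar, and hence so is $ST=TS$. Thus $T$ is a multiple of $S$ when $\Delta\ne0$, and by continuity always. The factor $\kappa$ is analytic since $S\neq0$.
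\end{proof}

If $\Delta>0$, the eigenspaces of $S$ are two symplectic planes, on which $M$ has traces $t_\pm$. If moreover $|t_\pm|<2$, then $M$ is linearly stable. If $\Delta=0$, then $\ker S={\rm im}\,\Pi(0)$ is an invariant plane.

We next locate the roots of $\Delta$. It is positive for $\mu<-\frac12$, at $\mu=0$, and for $\mu\ge1$. It is negative at a root of $\Gamma$ in $(-\frac12,1)$. There is such a root in $(0,1)$, and one in $(-\frac12,0)$ if $e^2>\frac58$. Also $\Delta=4e^2(e^2-\frac89)$ at $\mu=-\frac13$. This gives the four simple roots $k_j$, with $\Delta<0$ exactly on $(k_1,k_2)\cup(k_3,k_4)$. We have $k_1=-\frac12$ only for $e^2=\frac58$. As $e\to0$ the roots tend to $-\frac13,-\frac13,0,\frac89$.

\begin{lemma}\label{L-1}
For $0<e<1$, the number $-1$ is never a semisimple eigenvalue of $M$.
\end{lemma}

\begin{proof}
In the variable $\zeta=e^{i\theta}$ the system has two simple poles in the unit disc. At $\zeta=0$ the residue has the integer eigenvalues $0,0,\pm2$. At the zero of $\rho$ it is nilpotent. Hence $M=G_1G_2$, with unipotent local monodromies $G_1,G_2$. Both commute with $S$, since \eqref{Pi} consists of Laurent polynomials in $\zeta$.

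If $-1$ were a semisimple eigenvalue, Proposition \ref{Psplit} would give $M=-I$ on an eigenspace of $S$. On that space $G_2=-G_1^{-1}$, which is impossible for unipotent maps.
\end{proof}

\section{Linear stability for fixed eccentricity}

Let $R(\theta)$ be the rotation matrix and $w=(x,y)^T$. On functions with $w(\theta+2\pi)=\omega w(\theta)$, $\omega\in\U$, define
\[
Q(w)=\int_{-\pi}^{\pi}\rho^2\,\big|(R(\theta)w/\rho)'\big|^2d\theta,\qquad
K(w)=\int_{-\pi}^{\pi}\frac{2|x|^2-|y|^2}{\rho}\,d\theta .
\]
Integration by parts gives
\begin{equation}\label{form}
Q(w)+\mu K(w)=\int_{-\pi}^{\pi}\Big(|w'|^2+2\,{\rm Re}(\bar xy'-\bar yx')+\frac{a|x|^2+b|y|^2}{\rho}\Big)d\theta .
\end{equation}
The kernel of this form consists of the solutions of \eqref{E} with multiplier $\omega$. For $\omega=-1$ the form $Q$ is positive definite, and $K$ is compact relative to $Q$ and has infinitely many directions of each sign. The min-max principle then gives the continuous functions $\alpha_j(e)$.

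\begin{lemma}\label{Lreal}
Let $\omega\in\U$ and $t=\omega+\bar\omega$. All zeros of $F(\cdot,t)$ are real, and the order of each is $\dim\ker(M-\omega I)$.
\end{lemma}

\begin{proof}
Let $w\ne0$ be a solution with multiplier $\omega$. If $\mu\ne0$, then $Q(w)>0$; otherwise $Q(w,\cdot)=0$, so $K(w,\cdot)=0$ and $w=0$. Hence $K(w)\ne0$ and $\mu=-Q(w)/K(w)$ is real. If $\mu=0$, then $\omega=1$ and $w=\rho R(-\theta)w_0$ for a constant $w_0$, so $K(w)=\pi|w_0|^2$. In both cases $K$ is definite on the space of such solutions.

Let $\Omega$ be the conserved skew-Hermitian form. The range of $M-\omega I$ is the $\Omega$-orthogonal complement of its kernel. If $v$ is the initial value of $w$, variation of constants gives $\Omega(\partial_\mu M\,v,Mv)=\pm K(w)$. So $\partial_\mu M$ maps the kernel isomorphically onto the cokernel, and the statement on the order follows.
\end{proof}

By Hurwitz's theorem, these real zeros move continuously with $(t,e)\in[-2,2]\times[0,1)$. From now on $0<e<1$, unless stated otherwise.

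\begin{lemma}\label{Lper}
The zeros of $F(\cdot,2)$ in $[-\frac12,1]$ are $-\frac12,0,1$, of orders $1,2,3$. We have $F(\mu,2)>0$ on $(-\frac12,0)\cup(0,1)$, and $F(\mu,2)\le0$ outside $[-\frac12,1]$.
\end{lemma}

\begin{proof}
The order at $0$ is two, by the preceding proof. If $a=0$, then $x'-2y$ is constant. Modulo the constant solutions, periodic solutions then correspond to periodic solutions $u=y$ of
\[
u''+4(u-[u])=\eta u/\rho
\]
with $\eta=\frac32$, where $[u]$ is the mean of $u$. If $b=0$, the same holds with $u=x$ and $\eta=3$. The number of positive eigenvalues $\eta$ is the Morse index of $\int(u'^2-4(u-[u])^2)$, which is two. Both equal $3$, with eigenfunctions $\rho\cos\theta$ and $\rho\sin\theta$. So the orders at $-\frac12$ and $1$ are $1$ and $3$, for every $e\in[0,1)$.

For $e=0$, \eqref{circ} gives no other zero in $[-\frac12,1]$. By continuity none can enter as $e$ increases. Each of the two open intervals contains points with $\Delta<0$, so $F(\mu,2)>0$ on both by \eqref{F}.

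It remains to show that all other zeros have even order. Let $ab\ne0$ and write \eqref{E}, multiplied by $\rho$, as $\mathcal Tw=0$. The operator $\mathcal T$ acts invertibly on constants. It preserves the periodic functions with Fourier support in $\{n\ge0\}$, and those with support in $\{n\le0\}$. Split a periodic solution as $w_++w_-$ accordingly. Then $\mathcal Tw_+=-\mathcal Tw_-$ is constant, and after moving a constant from one summand to the other both are solutions. So the kernel is the direct sum of two complex conjugate subspaces.
\end{proof}

At $\mu=-\frac12$ and $\mu=1$ the eigenvalue $1$ has odd geometric and even algebraic multiplicity. At $\mu=0$ the system describes free motion, and the two multiplicities are two and four. So these three values are linearly unstable. For $\mu=0$ and $\mu=1$ all multipliers equal $1$. In particular $F(1,-2)\ne0$, and \eqref{alpha0} gives $\alpha_2(e)<1$.

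\begin{lemma}\label{Lunst}
If $\Delta<0$, then $M$ has no eigenvalue on $\U$. If $\Delta=0$, or if $\mu\notin[-\frac12,1]$, then $M$ is not linearly stable.
\end{lemma}

\begin{proof}
Suppose $\Delta(\mu_0)<0$ and $F(\mu_0,t_0)=0$ with $t_0\in[-2,2]$. For every $t\in[-2,2]$ near $t_0$ there is a real zero $\mu$ near $\mu_0$. By \eqref{F} it satisfies $\kappa(\mu)=0$ and $\tau(\mu)=t$. Hence $\kappa$ vanishes identically in $\mu$. Then $F(\cdot,2)$ is a square, which contradicts Lemma \ref{Lper}.

Suppose $M$ is linearly stable at a root $\mu_0$ of $\Delta$. Then $\mu_0\ne-\frac12$, and $\tau_0=\tau(\mu_0)\in(-2,2)$ by Lemmas \ref{L-1} and \ref{Lper}. Since $S$ is nilpotent, $\kappa(\mu_0)=0$, so $\kappa^2\Delta=O((\mu-\mu_0)^3)$. The zero $\mu_0$ of $F(\cdot,\tau_0)$ has order exactly two, so $\partial_\mu\tau(\mu_0)\ne0$. For $t$ near $\tau_0$, the nearby real zeros satisfy
\[
t-\tau_0=\partial_\mu\tau(\mu_0)(\mu-\mu_0)+O(|\mu-\mu_0|^{3/2}).
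\]
As $t$ varies they occur on both sides of $\mu_0$. But $\Delta<0$ on one side, a contradiction.

Finally suppose $M$ is linearly stable at $\mu_0\notin[-\frac12,1]$. Here $\Delta>0$, so $t_\pm$ are analytic near $\mu_0$, and $t_\pm(\mu_0)\le2$. If $t_+(\mu_0)=2$, then $M=I$ on the corresponding plane. Its determinant there is identically $1$, so $\partial_\mu t_+(\mu_0)=0$. For $t<2$ near $2$, all nearby solutions of $t_+(\mu)=t$ are real, which forces $\partial^2_\mu t_+(\mu_0)<0$. The same holds for $t_-$. Thus $t_\pm<2$ and $F(\mu,2)>0$ in a punctured neighborhood of $\mu_0$, contrary to Lemma \ref{Lper}.
\end{proof}

Let $\tau_j(e)=\tau(k_j(e),e)$. Let $\mathcal J_1,\mathcal J_2,\mathcal J_4$ be the $\mu$-intervals in lines II, III, V of Theorem \ref{T2}.

\begin{proposition}\label{Pfix}
Fix $e\in(0,1)$. Then $\alpha_{-3}\le k_1$, $k_2\le\alpha_{-2}$ and $k_4\le\alpha_1$. The stable set is the union of
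\[
(-\tfrac12,\alpha_{-4}),\qquad(\alpha_{-1},0),\qquad(\alpha_2,1)
\]
and of those $\mathcal J_j$ for which $|\tau_j|<2$. Such a $\mathcal J_j$ is non-empty. Moreover, $M$ has an eigenvalue on $\U$ for all $\mu\in[\alpha_{-2},0]\cup[\alpha_1,1]$.
\end{proposition}

\begin{proof}
For $\mu\in(-\frac12,0)\cup(0,1)$ and $t\in[-2,2)$, let $\ell(\mu,t)$ count the zeros of $F(\cdot,t)$ strictly between $0$ and $\mu$. Note that $F(0,t)=(t-2)^2\ne0$.

For $t$ close to $2$ there are two zeros near $0$. Their normalized solutions accumulate at periodic solutions for $\mu=0$, on which $K>0$. So both zeros are negative. By Lemma \ref{Lper}, for such $t$ the count $\ell(\mu,t)$ equals $\ell_0$, where $\ell_0=0$ if $\mu>0$ and $\ell_0=2$ if $\mu<0$.

As $t$ decreases, $\ell$ can change only at $t=t_\pm(\mu)$. By Lemma \ref{Lreal} the change is at most the multiplicity of this root of $F(\mu,\cdot)$. Therefore, if $F(\mu,-2)\ne0$,
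\begin{equation}\label{count}
|\ell(\mu,-2)-\ell_0|\le\text{the number of roots of $F(\mu,\cdot)$ in $(-2,2)$}.
\end{equation}
This gives $\alpha_3\ge1$ and $\alpha_{-5}\le-\frac12$. With Lemma \ref{Lunst} it gives $(k_1,k_2)\subset(\alpha_{-3},\alpha_{-2})$ and $(k_3,k_4)\subset(0,\alpha_1)$.

On the three displayed intervals the left side of \eqref{count} is $2$ and $\Delta>0$, so $M$ is linearly stable. Where the left side is $1$ we have $F(\mu,-2)<0<F(\mu,2)$. Then one root is below $-2$ and the other lies in $(-2,2)$. The points $\alpha_j$ are unstable by Lemma \ref{L-1}, and $[k_1,k_2]\cup[k_3,k_4]$ by Lemma \ref{Lunst}.

There remain $(0,k_3)$ and the $\mathcal J_j$. On each of them $t_\pm$ are real, continuous and different from $\pm2$. For small $\mu>0$ there is no multiplier on $\U$, since the zeros near $0$ are negative. Hence $(0,k_3)$ is unstable. On $\mathcal J_j$ both $t_\pm$ tend to $\tau_j$ as $\mu\to k_j$. If $|\tau_j|<2$, then $k_j$ is neither $-\frac12$ nor one of the $\alpha_i$, so $\mathcal J_j$ is non-empty and stable. If $|\tau_j|>2$ it is unstable, and if $|\tau_j|=2$ it is empty.
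\end{proof}

\section{The dependence on the eccentricity}

By Lemma \ref{Lper}, $\tau_j(e)\ne2$ unless $j=1$ and $e^2=\frac58$. As $e\to0$, \eqref{circ} shows that $\tau_j\to2\cos2\pi\nu$, with $\nu=(\sqrt{33}-3)/6$ for $j=1,2$ and $\nu=\sqrt5/3$ for $j=4$. So these three traces start in $(-2,2)$. We must find where they leave this interval.

\subsection{The limit $e\to1$ and the line $\mu=-\frac12$}

Much finer results on the limit $e\to1$ are in \cite{HW3}; a short argument suffices here.

\begin{lemma}\label{Llim}
As $e\to1$, $\alpha_{-2}\to0$ and $\alpha_1\to1$. For $e$ near $1$ we have $\tau_2,\tau_4<-2$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of $\mu\in(-\frac12,0)\cup(0,1)$ for which there is a multiplier on $\U$ along some sequence $e\to1$. We claim that $\mathcal S$ is countable.

Normalize the corresponding solutions in $L^2(-\pi,\pi)$. Since $a,b>0$, \eqref{form} bounds $\int|w'|^2$ and $\int|w|^2/\rho$. A subsequence converges, uniformly and weakly in $H^1$, to a solution $w\ne0$ of \eqref{E} with $e=1$. It satisfies $\int|w|^2/(1+\cos\theta)<\infty$, so $w\in H^1_0(-\pi,\pi)$. By Hardy's inequality, the forms $Q\ge0$ and $K$ for $e=1$ are continuous on $H^1_0$. As in Lemma \ref{Lreal}, $Q(w)>0$. Solutions for different $\mu$ are $Q$-orthogonal. Since $H_0^1$ is separable, the claim follows.

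So $\mathcal S$ contains no interval, and the last assertion of Proposition \ref{Pfix} gives the two limits. If $\tau_4\ge-2$, every $\mu\in(k_4,1)$ has a multiplier on $\U$. If $\tau_2\ge-2$, the same holds on $(k_2,0)$. As $e\to1$, $k_2$ and $k_4$ tend to the roots
\[
\mu_\pm=(1\pm\sqrt{73})/18\in(-\tfrac12,0)\cup(0,1)
\]
of $9\mu^2-\mu-2$. So neither inequality can hold along a sequence $e\to1$.
\end{proof}

\begin{lemma}\label{Lhill}
For $e^2>\frac58$ we have $\tau_1>2$. There is $e_{\rm I}\in(0,\sqrt{5/8})$ such that $\alpha_{-4}(e)+\frac12$ has the sign of $e_{\rm I}-e$.
\end{lemma}

\begin{proof}
At $\mu=-\frac12$ the quantity $x'-2y$ is constant. So the multipliers are $1,1$ and those of
\begin{equation}\label{hill}
u''+(4-\eta/\rho)u=0
\end{equation}
with $\eta=\frac32$, and the antiperiodic solutions of the two equations correspond.

Equation \eqref{hill} has exactly three positive periodic eigenvalues $\eta$, since $\int(u'^2-4u^2)$ has Morse index three. They are $3$, with eigenfunction $\rho\sin\theta$, and $\eta_\pm=(7\pm\sqrt{1+24e^2})/2$, with eigenfunctions $\rho\,(\cos\theta+2e/(\eta_\pm-4))$. By the oscillation theorem for Hill's equation \cite{CL}, the trace of \eqref{hill} exceeds $2$ for $\eta_-<\eta<3$. Moreover $(0,3]$ contains exactly two antiperiodic eigenvalues, one even and one odd, and both lie in $(0,\eta_-)$.

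If $e^2>\frac58$, then $\eta_-<\frac32$, so one of $t_\pm(-\frac12)$ exceeds $2$. On $(-\frac12,k_1]$ the $t_\pm$ are real and $F(\mu,2)>0$. Hence both exceed $2$ there. This gives $\tau_1>2$ and $\alpha_{-3}<-\frac12$.

The two antiperiodic eigenvalues are analytic in $e$. They equal $\frac74$ at $e=0$, and are below $\frac32$ for $e^2\ge\frac58$. Let $u$ be a real eigenfunction and write $v=u/\rho=\sum v_ne^{in\theta}$, $n\in\frac12+\Z$. Then $(4-n^2)(\rho v)_n=\eta v_n$, and first order perturbation theory gives
\[
\frac e\eta\,\frac{d\eta}{de}\int\frac{u^2}{\rho}=\int(\rho-1)v^2=2\pi\sum_n\Big(\frac{\eta}{4-n^2}-1\Big)|v_n|^2 .
\]
This is negative at $\eta=\frac32$. So each eigenvalue passes $\frac32$ exactly once. By Lemma \ref{L-1} they do so at different $e$.

Thus $F(-\frac12,-2)$ vanishes for exactly two values of $e$, each time with a one-dimensional kernel. By \eqref{alpha0}, both $\alpha_{-4}$ and $\alpha_{-3}$ pass from above $-\frac12$ to below it. Each must therefore equal $-\frac12$ exactly once.
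\end{proof}

\subsection{A first order recurrence on the curve $\Delta=0$}

Put $m=|\mu|$ and $g=\sqrt{ab}$. On $\Delta=0$, with $-\frac12<\mu<1$, write $\Gamma=4g\eps$, so that $\eps^2=1-e^2$. Then $\chi=\eps+g$ satisfies
\[
2\chi^2=\mu(1+5\mu).
\]
Conversely, every point of this hyperbola with $0<|\chi-g|<1$ gives a zero of $\Delta$.

For $m\ge\frac15$, $\mu<0$, and for $\mu>\frac12$, the functions $g$ and $|\chi|$ are concave in $m$. The first decreases, and the second increases with slope greater than $\sqrt{5/2}$. For $\mu<0$ their sum has its maximum $1$ at $m=\frac13$. Hence $e$ is strictly monotone along each of the following arcs. Their behavior as $e\to0$ identifies $\mathcal K_j$ with the graph of $k_j$.
\begin{itemize}
\item $\mathcal K_1$: $-\frac12<\mu<-\frac13$, $\chi<0$. Here $\eps<0$, and $e^2$ covers $(0,\frac58)$.
\item $\mathcal K_2$: $\mu\le-\frac15$, $-\frac13<\chi<g(\mu_-)$. Here $\eps<0$, and $e$ increases from $0$ to $1$ with $\chi$.
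\item $\mathcal K_4$: $\mu_+<\mu<\frac89$, $\chi>0$. Here $\eps>0$, and $e$ decreases from $1$ to $0$ with $\mu$.
\end{itemize}
For $n\in\frac12+\Z$ and $N=n(n+1)$ define
\[
p_n=N+\mu\Big(\frac12+\frac1N\Big),\qquad d_n=\mu(2n+1)\Big(\frac32-\frac1N\Big),\qquad s_n=\eps(N-2)-2g .
\]
Expanding, with $(2n+1)^2=4N+1$ and $4g\eps=\Gamma$, gives
\begin{equation}\label{det}
p_n^2-d_n^2-s_n^2=e^2N(N-2).
\end{equation}

\begin{lemma}\label{Lrec}
Suppose $\tau=-2$ at a point of one of the three arcs. Then there is a non-zero real sequence $(\hat X_n,\hat Y_n)$, $n\in\frac12+\Z$, tending to $0$, such that $(\hat X_{-n},\hat Y_{-n})=\pm(\hat X_n,-\hat Y_n)$ and
\begin{equation}\label{rec}
-c_n\begin{pmatrix}\hat X_{n+1}\\ \hat Y_{n+1}\end{pmatrix}
=\begin{pmatrix}p_n-d_n&s_n\\ s_n&p_n+d_n\end{pmatrix}\begin{pmatrix}\hat X_n\\ \hat Y_n\end{pmatrix},
\qquad c_n=\frac{en^2(n+2)}{n+1}.
\end{equation}
\end{lemma}

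\begin{proof}
The invariant plane ${\rm im}\,\Pi$ contains an antiperiodic solution $Z$. It satisfies $Z_i\Pi_{jk}-Z_j\Pi_{ik}+Z_k\Pi_{ij}=0$. Put $X=ax/\rho=x''-2y'$ and $Y=by/\rho=y''+2x'$. For $(i,j,k)=(1,2,3)$ and $(1,2,4)$ the relation becomes
\begin{align}
\rho'X-\rho(x'-2y)&=3\mu x'+2by+\tfrac{\Gamma}{4b}Y,\label{P1}\\
\rho'Y-2\rho'y+\rho y'&=-3\mu y'-2ax-\tfrac{\Gamma}{4a}X.\label{P2}
\end{align}
These equations and \eqref{E} are invariant under $(x,y)(\theta)\mapsto(x,-y)(-\theta)$. We may therefore take the solution even or odd under this reflection.

Write $x=\sum x_ne^{in\theta}$, $y=i\sum y_ne^{in\theta}$, and likewise for $X,Y$. Then
\begin{equation}\label{xy}
x_n=-\frac{nX_n+2Y_n}{n(n^2-4)},\qquad y_n=-\frac{nY_n+2X_n}{n(n^2-4)},
\end{equation}
\begin{equation}\label{3term}
\tfrac e2(X_{n-1}+X_{n+1})=ax_n-X_n,\qquad \tfrac e2(Y_{n-1}+Y_{n+1})=by_n-Y_n .
\end{equation}
The Fourier coefficients of \eqref{P1} and \eqref{P2} give
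\begin{align*}
\frac e2\Big(\frac{nX_{n-1}}{n-1}-\frac{nX_{n+1}}{n+1}\Big)&=3\mu nx_n+2by_n-\frac{X_n}n+\frac\Gamma{4b}Y_n,\\
\frac e2\Big(\frac{nY_{n+1}}{n-1}-\frac{nY_{n-1}}{n+1}\Big)+\frac{e(X_{n-1}+X_{n+1})}{n^2-1}&=(1+3\mu)ny_n-2ax_n-\frac\Gamma{4a}X_n .
\end{align*}
Eliminating $X_{n-1}$ and $Y_{n-1}$ by \eqref{3term}, we obtain
\begin{align*}
\frac{en^2}{n^2-1}X_{n+1}&=\frac{n(ax_n-X_n)}{n-1}-3\mu nx_n-2by_n+\frac{X_n}n-\frac\Gamma{4b}Y_n,\\
\frac{en^2}{n^2-1}Y_{n+1}&=\frac{n(by_n-Y_n)}{n+1}-\frac{2an^2x_n-2X_n}{n^2-1}+(1+3\mu)ny_n-\frac\Gamma{4a}X_n .
\end{align*}
Insert \eqref{xy} and multiply by $N-2=(n-1)(n+2)$. The right sides become
\[
-\Big(N-\mu\frac{(3n-2)(n+1)}{n}\Big)X_n-\sqrt{\tfrac ab}\,s_nY_n,\qquad
-\sqrt{\tfrac ba}\,s_nX_n-\Big(N+\mu\frac{n(3n+5)}{n+1}\Big)Y_n .
\]
The two brackets are $p_n-d_n$ and $p_n+d_n$. This is \eqref{rec} for $\hat X_n=X_n/\sqrt a$ and $\hat Y_n=Y_n/\sqrt b$. The coefficients are real, so we may pass to the real or the imaginary part.
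\end{proof}

Define
\[
H=1+14\mu+9\chi-g,\qquad E=15\chi+9g+9+22\mu,\qquad C=15\chi+9g-9-22\mu .
\]
For $n=-\frac12$ and $n=\frac12$, \eqref{det} reads
\begin{equation}\label{HC}
H\,(1+14\mu-9\chi+g)=9e^2,\qquad CE=135e^2-16\mu^2 .
\end{equation}
In particular $H\ne0$, and we set $\vartheta=3e/|H|$.

\begin{lemma}\label{Lcross}
In the situation of Lemma \ref{Lrec} there are numbers $W_n>0$, $n\ge\frac32$, with
\begin{equation}\label{W}
W_n=\frac{|d_n|+(p_n+s_n)W_{n+1}}{p_n-s_n+|d_n|W_{n+1}},
\end{equation}
such that $W=W_{3/2}$ satisfies
\begin{equation}\label{cross}
|4m-CW|=\vartheta\,|E+4mW| .
\end{equation}
If $s_n<0$ for all $n\ge\frac32$, then all $W_n<1$. If $s_n>0$ for all $n\ge\frac32$, then all $W_n>1$.
\end{lemma}

\begin{proof}
In the variables $U=\hat X+\hat Y$, $V=\hat X-\hat Y$, the matrix in \eqref{rec} becomes
$\left(\begin{smallmatrix}p_n+s_n&-d_n\\-d_n&p_n-s_n\end{smallmatrix}\right)$.
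By \eqref{det} it is always invertible, and it is positive definite for $n\ge\frac32$.

In either basis, suppose the off-diagonal entry is positive for all $n\ge\frac32$. Let $P_n$ be the product of the two components. If $P_n\ge0$ for some $n\ge\frac32$, then
\[
P_{n+1}>\frac{e^2N(N-2)}{c_n^2}P_n=\frac{(n+1)^3(n-1)}{n^3(n+2)}P_n .
\]
The product of these factors telescopes to a positive limit, which contradicts the decay of the sequence. Hence $P_n<0$. In the same way, negative off-diagonal entries force $P_n>0$.

It follows that $U_nV_n$ has the sign of $\mu$. Inverting the recurrence gives \eqref{W} for $W_n=|V_n/U_n|$. The same principle in the basis $(\hat X,\hat Y)$ gives the last two assertions.

At $n=\frac12$ we have $12(p_n-s_n)=E$, $12(p_n+s_n)=-C$ and $12d_n=4\mu$. So $(U_{1/2},V_{1/2})$ is proportional to $(E+4mW,\pm(4m-CW))$. At $n=-\frac12$ we have $d_n=0$, $4(p_n+s_n)=-H$, $4c_n=3e$ and $U_{-1/2}=\pm V_{1/2}$. So $3e|U_{1/2}|=|H||V_{1/2}|$, and \eqref{cross} follows.
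\end{proof}

The right side of \eqref{W} increases with $W_{n+1}$. Therefore
\begin{equation}\label{Wb}
\frac{|d|}{p-s}<W<\frac{p+s}{|d|},\qquad p=\tfrac{15}4+\tfrac{23}{30}\mu,\quad d=\tfrac{74}{15}\mu,\quad s=\tfrac74\eps-2g ,
\end{equation}
where $p,d,s$ are the values at $n=\frac32$. From here on a prime denotes $d/dm$ along an arc.

\begin{lemma}\label{Llip}
Consider a subarc parametrized by $m$. Assume that on it $e\le e_0<1$, and that for all $n\ge\frac32$ the $s_n$ have one common sign and satisfy $p_n+|s_n|\ge\gamma_1N$ and $|s_n'|\le\gamma_2N$, with $\gamma_1\ge1$. If $\tau=-2$ at two of its points $m,\tilde m$, then $\omega_n=\min\{W_n,1/W_n\}$ satisfies
\[
|\omega_{3/2}-\tilde\omega_{3/2}|\le\frac{1.55+2\gamma_2}{\gamma_1(1-e_0^2)}\,|m-\tilde m| .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{Lcross}, $\omega_n=\Phi_n(m,\omega_{n+1})$, where
\[
\Phi_n(m,\omega)=\frac{|d_n|+(p_n-|s_n|)\omega}{D_n},\qquad D_n=p_n+|s_n|+|d_n|\omega .
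\]
For $\omega\in[0,1]$ we have $\Phi_n\in[0,1]$ and $\partial_\omega\Phi_n=e^2N(N-2)/D_n^2\le e_0^2$. Also
\[
D_n\,\partial_m\Phi_n=|d_n|'(1-\omega\Phi_n)+p_n'(\omega-\Phi_n)-|s_n|'(\omega+\Phi_n).
\]
For $n\ge\frac32$ we have $|d_n'|\le\frac43N$ and $|p_n'|\le0.21N$. So $|\partial_m\Phi_n|\le(1.55+2\gamma_2)/\gamma_1$. Now estimate $\sup_n|\omega_n-\tilde\omega_n|$ by the mean value theorem.
\end{proof}

\subsection{Uniqueness of the thresholds}

\begin{proposition}\label{Puniq}
The equation $\tau=-2$ has no solution on $\mathcal K_1$, and at most one on each of $\mathcal K_2$ and $\mathcal K_4$.
\end{proposition}

\begin{proof}
We examine \eqref{cross}. The decimals below are bounds, obtained by evaluating the monotone functions $g,|\chi|,|\eps|,g',|\chi|'$ at the ends of the stated intervals. Put
\[
\Psi(m,W)=4m-CW-\vartheta(E+4mW).
\]
Its partial derivatives are
\begin{equation}\label{Psi}
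\partial_m\Psi=4-C'W-\vartheta'(E+4mW)-\vartheta(E'+4W),\qquad \partial_W\Psi=-(C+4m\vartheta).
\end{equation}
On $\mathcal K_1$ and $\mathcal K_2$ all $s_n<0$ for $n\ge\frac32$, so $W<1$. Where $\mu<0$ and $\chi<0$, we have
\[
C'=9g'-15|\chi|'+22<0,\qquad E=C+18-44m,\qquad |H|=14m-1+8|\chi|+|\eps| ,
\]
and $C=-\frac23$ at $m=\frac13$.

\smallskip
{\bf Step 1.} {\it The arc $\mathcal K_1$.}
Here $\frac13<m<\frac12$ and $g<\frac23$. So $|d|>\frac{74}{45}$ and $p-s<\frac{296}{45}$, and \eqref{Wb} gives $W>\frac14$. Since $C<0$,
\[
4m-CW>\tfrac43+\tfrac14|C|,\qquad |E+4mW|<|C|+\tfrac{14}3 .
\]
Thus \eqref{cross} requires $\vartheta>\frac14$. For $m\le0.45$ we have $|\eps|>0.91$, $e<0.42$ and $|H|>7$. For $m\ge0.45$ we have $e<0.8$ and $|H|>10$. In both cases $\vartheta<\frac14$, so there is no solution.

\smallskip
{\bf Step 2.} {\it The part $\chi>\sqrt2/8$ of $\mathcal K_2$.}
Here $9\chi-g>0>1+14\mu$, so \eqref{HC} gives $H^2<9e^2$ and $\vartheta>1$. Also $m<0.42$, which gives $E>4m$. With $T=15\chi+9g>0$,
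\[
|4m-C|=|T-(9-18m)|\le T+9-18m=E+4m .
\]
By convexity, $|4m-CW|\le E+4mW$ for all $W\in[0,1]$. So \eqref{cross} fails.

\smallskip
{\bf Step 3.} {\it The part $|\chi|\le\sqrt2/8$ of $\mathcal K_2$.}
Here $\frac15\le m\le\frac14$, $|\chi|<0.177$, $0.79<g<0.85$, $|\eps|>0.613$ and $e>0.253$. Hence
\[
|H|<4.95,\qquad E>7.95,\qquad \vartheta E>1.2,\qquad -0.15<C<6.81 .
\]
Moreover $p+|d|<4.8$ and $|s|>2.65$. Since $W_{5/2}<1$, \eqref{W} gives
\[
W<\frac{p+|d|-|s|}{p+|d|+|s|}<0.29 .
\]
Thus $|4m-CW|<1.2<\vartheta E$, and \eqref{cross} fails.

\smallskip
{\bf Step 4.} {\it The rest of $\mathcal K_2$, where $\chi<0$ and $\frac14\le m<\frac13$.}
Here
\[
e^2<0.065,\quad g\ge\tfrac23,\quad -\tfrac74\le g'<0,\quad 0\le|\eps|'<0.87,\quad -\tfrac23\le C<0.97,\quad E\ge\tfrac83 .
\]
In particular $4m-CW>0$, so \eqref{cross} says $\Psi=0$. As $m$ grows, $e$ decreases and $|H|$ increases. Hence $\vartheta'\le0$ and $\vartheta<0.156$. Since $E'=C'-44$, \eqref{Psi} gives
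\[
\partial_m\Psi\ge4,\qquad |\partial_W\Psi|<1.2\qquad\text{for }0\le W\le1 .
\]
We have $p_n\ge0.93N$, $|s_n|\ge\frac23N$ and $|s_n'|\le N$. Lemma \ref{Llip}, with $\gamma_1=1.59$ and $\gamma_2=1$, shows that two solutions satisfy $|W-\tilde W|\le2.4|m-\tilde m|$. Since $1.2\cdot2.4<4$, they coincide.

\smallskip
{\bf Step 5.} {\it The arc $\mathcal K_4$.}
Here $0.53<\mu<\frac89$, $0.98<\chi<\frac{14}9$ and $g>\frac59$. So $H>0$, $E>40$, and
\[
E-2H=7-6\mu-3\chi+11g>0 .
\]
Hence $\vartheta E>6e$. As $s<\frac{23}{36}$, \eqref{Wb} gives $W<0.89/\mu+0.16<2$. By \eqref{HC},
\[
CW<6.75e^2<4\mu+\vartheta E .
\]
Therefore \eqref{cross} again says $\Psi=0$. If $\mu\le\frac56$, then $e>0.59$, $C>0$ and $4\mu<6e$. So $\Psi<0$, and there is no solution.

Let $\frac56\le\mu<\frac89$. Then $\eps>0.8$, $e<0.6$ and $g\le\frac23$. So all $s_n>0$ for $n\ge\frac32$, and $1<W<\frac54$. Further
\[
1.58<\chi'<1.6,\qquad 1.75\le-g'\le2.3,\qquad 3.33<\eps'<3.9 .
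\]
This gives $C'<0$, $E'<31$ and $H'>0$. It follows that $-\frac29\le C<0.68$, $H>25$ and $\vartheta<0.072$, and that
\[
-\vartheta'E\ge3|e'|E/H\ge6\eps\eps'/e>26 .
\]
By \eqref{Psi},
\[
\partial_m\Psi>27,\qquad |\partial_W\Psi|<1\qquad\text{for }1\le W\le\tfrac54 .
\]
Apply Lemma \ref{Llip} with $\gamma_1=1$, $\gamma_2=3.9$ and $e_0=0.6$. Two solutions satisfy
\[
|W-\tilde W|\le\tfrac{25}{16}\,|\omega_{3/2}-\tilde\omega_{3/2}|\le23\,|m-\tilde m| .
\]
Since $23<27$, they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The traces $\tau_2,\tau_4$ start in $(-2,2)$ and never equal $2$. By Lemma \ref{Llim} they are below $-2$ for $e$ near $1$. By Proposition \ref{Puniq} each equals $-2$ exactly once, at $e_{\rm III}$ and $e_{\rm V}$ respectively. So $|\tau_2|<2$ exactly for $e<e_{\rm III}$, and $|\tau_4|<2$ exactly for $e<e_{\rm V}$. By the inclusions obtained from \eqref{count}, $\tau_2=-2$ is equivalent to $k_2=\alpha_{-2}$, and $\tau_4=-2$ to $k_4=\alpha_1$.

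Proposition \ref{Puniq} also gives $|\tau_1|<2$ for $e^2<\frac58$. For $e^2\ge\frac58$ we have $\tau_1\ge2$ by Lemma \ref{Lhill} and continuity. The same lemma shows that $(-\frac12,\alpha_{-4})$ is non-empty exactly for $e<e_{\rm I}$.

Proposition \ref{Pfix} now gives the list I--VI. Each region lies between the graphs of two continuous functions over an interval, so it is open and connected. The regions are disjoint, and hence are the components of the stable set. The limits as $e\to1$ are in Lemma \ref{Llim}, and the case $e=0$ was treated in Section 2.
\end{proof}

\section{Appendix. The range of $\mu$}

\begin{proof}[Proof of Theorem \ref{T1} (iii)]
Fix three masses, distinct real $\sigma_i$ with $\sum m_i\sigma_i=0$, and $\mu\in\R$. Choose $v\in\R^3$ with $\sum m_iv_i=\sum m_i\sigma_iv_i=0$ and $\sum m_iv_i^2=\bar m$. For $\lambda>0$ put
\[
\delta_{ij}=\frac{\lambda}{\bar m}\,r_{ij}^3\,\big(1+(1-\mu)v_iv_j\big).
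\]
Then
\[
(Lu)_i=\lambda\Big(u_i-\frac1{\bar m}\sum_jm_ju_j-\frac{(1-\mu)v_i}{\bar m}\sum_jm_jv_ju_j\Big).
\]
So $L\sigma=\lambda\sigma$ and $Lv=\lambda\mu v$. For small $\lambda$ all $\delta_{ij}<1$, and they are produced by the charges
\[
e_i=m_i\sqrt{\frac{(1-\delta_{ij})(1-\delta_{ik})}{1-\delta_{jk}}},\qquad\{i,j,k\}=\{1,2,3\}.\qedhere
\]
\end{proof}

For $\mu$ close to $1$ these $\delta_{ij}$ are all positive. Region VI therefore contains solutions with purely attractive forces, for any three masses and every $e\in(0,1)$.

\begin{thebibliography}{99}
\bibitem{AP} F. Alfaro, E. P\'erez-Chavela, Linear stability of relative equilibria in the charged three-body problem. {\it J. Differential Equations} 245 (2008).
\bibitem{CL} E. A. Coddington, N. Levinson, {\it Theory of Ordinary Differential Equations}. McGraw-Hill, 1955, Chapter 8.
\bibitem{HLS} X. Hu, Y. Long, S. Sun, Linear stability of elliptic Lagrangian solutions of the planar three-body problem via index theory. {\it Arch. Ration. Mech. Anal.} 213 (2014), 993--1045.
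\bibitem{HW1} X. Hu, L. Wu, The linear stability diagram of the elliptic Lagrange triangle. arXiv:2611.40170.
\bibitem{HW2} X. Hu, L. Wu, Floquet multiplicities and Krein signatures of elliptic relative equilibria. arXiv:2611.40162.
\bibitem{HW3} X. Hu, L. Wu, Floquet asymptotics near Newtonian collision and exterior-power pairings. arXiv:2612.03814.
\bibitem{HWZ} X. Hu, L. Wu, A. Zhu, Strict separation of antiperiodic degeneracy curves for elliptic Euler and Lagrangian solutions. arXiv:2611.01719.
\bibitem{MSS} R. Mart\'{\i}nez, A. Sam\`a, C. Sim\'o, Stability diagram for 4D linear periodic systems with applications to homographic solutions. {\it J. Differential Equations} 226 (2006).
\bibitem{MS} K. Meyer, D. Schmidt, Elliptic relative equilibria in the $N$-body problem. {\it J. Differential Equations} 214 (2005).
\bibitem{PSSY} E. P\'erez-Chavela, D. Saari, A. Susin, Z. Yan, Central configurations in the charged three body problem. {\it Contemp. Math.} 198 (1996).
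\bibitem{Ts} J. Tschauner, Die Bewegung in der N\"ahe der Dreieckspunkte des elliptischen eingeschr\"ankten Dreik\"orperproblems. {\it Celestial Mech.} 3 (1971).
\bibitem{WZ} J. Wang, Q. Zhou, Precise analytic boundaries and positive symplectic paths in the stability diagrams of elliptic relative equilibria. arXiv:2611.21172.
\bibitem{ZL1} Q. Zhou, Y. Long, Equivalence of linear stabilities of elliptic triangle solutions of the planar charged and classical three-body problems. arXiv:1510.06821.
\bibitem{ZL2} Q. Zhou, Y. Long, Maslov-type indices and linear stability of elliptic Euler solutions of the three-body problem. {\it Arch. Ration. Mech. Anal.} 226 (2017), 1249--1301.
\bibitem{ZL3} Q. Zhou, Y. Long, The reduction of the linear stability of elliptic Euler--Moulton solutions of the $n$-body problem to those of 3-body problems. {\it Celest. Mech. Dyn. Astron.} 127 (2017).
\bibitem{ZZ} Q. Zhou, Y. Zhang, The analytical aspect to the linear stability of elliptic equilibrium points of the Robe's restricted three-body problem. arXiv:1607.00636.
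\bibitem{ZT} A. S. Zimovshchikov, V. N. Tkhai, Stability diagrams for a heterogeneous ensemble of particles at the collinear libration points of the photogravitational three-body problem. {\it J. Appl. Math. Mech.} 74 (2010).
\end{thebibliography}

\end{document}
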